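# A short proof for identity testing under label mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonne and Wimmer proved that $\Theta(\log^2 n)$ samples are necessary and sufficient to test identity to a distribution on $n$ elements, when the unknown distribution is promised to be a relabeling of it. We give short proofs of both bounds. Our tester compares one empirical average with a threshold, and Pinsker's inequality shows that it works. The lower bound is one second-moment calculation, which also gives the optimal dependence on the distance parameter. We add an elementary proof of their nearly linear lower bound for tolerant testing.

## 1 Introduction

Suppose a table of frequencies is known to be correct, except that its row names may have been shuffled. How many fresh observations does it take to find out whether the shuffle did any harm?

Canonne and Wimmer [CW21] formalized this question as *identity testing under promise of permutation*. A tester knows a distribution $q$ on $[n]=\{1,\dots,n\}$ and parameters $0\le\varepsilon'<\varepsilon\le1$. It receives independent samples from $p=q\circ\pi$, for an unknown permutation $\pi$. With probability at least $2/3$, it must

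- accept if $d_{\rm TV}(p,q)\le\varepsilon'$;
- reject if $d_{\rm TV}(p,q)>\varepsilon$.

We speak of *testing* when $\varepsilon'=0$, and of *tolerant testing* otherwise.

### 1.1 Our results

Our aim is a simpler proof of the main theorem of [CW21].

**Theorem 1** (Theorems 3 and 4, informal). *Under the permutation promise, $\Theta(\log^2 n)$ samples are necessary and sufficient for testing.*

The precise bounds stated in [CW21] are $O(\log^2 n/\varepsilon^4)$ and, for $\varepsilon=\tilde\Omega(n^{-1/4})$, $\Omega(\log^2 n/\varepsilon^2)$. Their lower bound construction treats $\varepsilon\le1/9$. Some such restriction is needed, since no distribution has to be rejected when $\varepsilon=1$.

We prove the upper bound for every $\varepsilon$, and the lower bound for every $\varepsilon$ bounded away from $1$. The same proof closes the gap between them: for fixed $\gamma>0$ and $n^{-1/4+\gamma}\le\varepsilon\le1-\gamma$, the sample complexity is $\Theta(\log^2 n/\varepsilon^4)$.

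A separate short argument recovers the exponential cost of tolerance.

**Theorem 2** (Theorem 7, informal). *Under the permutation promise, tolerant testing requires $n^{1-o(1)}$ samples.*

We do not revisit the result of [CW21] on multiplicative approximation.

### 1.2 Previous work

Without the promise, identity testing has sample complexity $\Theta(\sqrt n/\varepsilon^2)$ [Pan08, VV17]. With it, the only earlier proofs we know are those of [CW21].

Their tester groups elements into buckets of similar probability, treats the lightest bucket separately, and learns the bucket distribution using the Dvoretzky–Kiefer–Wolfowitz inequality. The analysis follows the mass moved between buckets through several cases. We replace all of this by the fact that relabeling preserves entropy. The underlying observation is that cross-entropy controls total variation distance, through Pinsker's inequality, whenever entropy does not decrease. It was made by Bouland, Fefferman, Nirkhe, and Vazirani [BFNV19] for the verification of quantum circuits; see also [KR21]. Mixing with the uniform distribution to keep a logarithm bounded is likewise standard; see, e.g., [CPSY26].

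Our testing lower bound keeps the idea from [CW21] of passing mass along a chain of buckets, so that only the two ends change in total mass. We choose the integer multiplicities first and the probabilities to suit them, so one construction serves every $\varepsilon$ with no divisibility conditions. The second-moment method of Ingster [IS03], as used by Paninski [Pan08], then replaces their separate arguments for collisions, for the end buckets, and for small $\varepsilon$. This also repairs the last of those steps (Remark 2).

Our tolerant lower bound follows the plan of [CW21], which uses many independent blocks with matching moments. Where they invoke a construction of Valiant and Valiant [VV11], we use the classical fact that low-degree polynomials cannot detect parity. See [DKS16, Proposition B.2] for a related use of even and odd supports.

**Organization.** Section 2 lists the standard facts we need. Sections 3.1 and 3.2 prove the two halves of Theorem 1, and Section 4 proves Theorem 2.

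## 2 Preliminaries

Let $\Pi_n(q)$ be the set of relabelings $q\circ\pi$ of $q$, and let $u$ be the uniform distribution on $[n]$. We write
$$
d_{\rm TV}(p,q)=\frac12\sum_i|p(i)-q(i)|,\qquad
{\rm KL}(p\|q)=\sum_ip(i)\ln\frac{p(i)}{q(i)},\qquad
\chi^2(p\|q)=\sum_i\frac{p(i)^2}{q(i)}-1 .
$$
We use three textbook inequalities:

- ${\rm KL}(p\|q)\ge2d_{\rm TV}(p,q)^2$ (Pinsker);
- $\chi^2(p\|q)\ge4d_{\rm TV}(p,q)^2$ (Cauchy–Schwarz);
- if $|Z|\le\beta$, then $\mathbb E\, e^{mZ}\le\exp(m\,\mathbb EZ+m^2\beta^2/2)$ (Hoeffding's lemma).

Both lower bounds rest on the usual observation of Le Cam. Draw the unknown distribution at random, in one experiment among those that must be accepted, and in another among those that must be rejected. If a tester with $m$ samples exists, then the two laws of the $m$ samples are at total variation distance at least $1/3$.

## 3 Testing

### 3.1 Upper bound

**Theorem 3.** *Let $q$ be a distribution on $[n]$ and let $0<\varepsilon\le1$. Using $m=\lceil3\ln^2(n+1)/\varepsilon^4\rceil$ samples from $p\in\Pi_n(q)$, Algorithm 1 distinguishes $p=q$ from $d_{\rm TV}(p,q)>\varepsilon$ with probability at least $2/3$.*

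> **Algorithm 1.** Let $f(i)=\ln(1+nq(i))$. Draw $X_1,\dots,X_m$ from $p$, and accept if and only if
> $$\frac1m\sum_{k=1}^m f(X_k)\ \ge\ \mathbb E_qf-\frac{\varepsilon^2}2 .$$

*Proof.* Put $\tilde p=(p+u)/2$ and $\tilde q=(q+u)/2$, so that $f=\ln\tilde q+\ln(2n)$. Since $\tilde p$ is a relabeling of $\tilde q$, we have $\sum_i\tilde q(i)\ln\tilde q(i)=\sum_i\tilde p(i)\ln\tilde p(i)$. Therefore
$$
\mathbb E_qf-\mathbb E_pf
=2\sum_i(\tilde q(i)-\tilde p(i))\ln\tilde q(i)
=2\,{\rm KL}(\tilde p\|\tilde q)
\ge4\,d_{\rm TV}(\tilde p,\tilde q)^2
=d_{\rm TV}(p,q)^2. \tag{1}
$$
In either case, then, the algorithm errs only if the empirical average is more than $\varepsilon^2/2$ away from its mean $\mathbb E_pf$. As $0\le f\le\ln(n+1)$, that average has variance at most $\ln^2(n+1)/(4m)$. By Chebyshev's inequality, the error probability is at most $\ln^2(n+1)/(m\varepsilon^4)\le1/3$. ∎

**Remark 1** (Tolerance). Since $\mathbb E_qf-\mathbb E_pf\le d_{\rm TV}(p,q)\ln(n+1)$, the same test with $4m$ samples also accepts, with probability at least $2/3$, every $p$ within distance $\varepsilon^2/(4\ln(n+1))$ of $q$.

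### 3.2 Lower bound

**Theorem 4.** *Fix $\gamma\in(0,1)$. For all sufficiently large $n$ and all $0<\varepsilon\le1-\gamma$, there is a distribution $q$ on $[n]$ for which distinguishing $p=q$ from $d_{\rm TV}(p,q)>\varepsilon$, given that $p\in\Pi_n(q)$, requires*
$$
\Omega_\gamma\!\left(\frac{\log^2(1+\varepsilon n^{1/4})}{\varepsilon^4}\right)
$$
*samples. This is always $\Omega_\gamma(\log^2n/\varepsilon^2)$, and it is $\Omega_\gamma(\log^2n/\varepsilon^4)$ when $\varepsilon\ge n^{-1/4+\gamma}$.*

*Proof.* We first record how well a perturbation is hidden by shuffling inside buckets.

**Claim 5.** *Let $p$ and $q$ have the same support, partitioned into buckets on each of which $q$ is constant. For a bucket $B$, put*
$$
\alpha_B=\frac{(p(B)-q(B))^2}{q(B)},\qquad \beta_B=\sum_{i\in B}\frac{(p(i)-q(i))^2}{q(i)} .
$$
*Obtain $P$ from $p$ by permuting each bucket uniformly and independently. Then the law $M=\mathbb E\,P^{\otimes m}$ of $m$ samples from $P$ satisfies*
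$$
1+\chi^2(M\|q^{\otimes m})\le\exp\Big(m\sum_B\alpha_B+\frac{m^2}2\sum_B\beta_B^2\Big).
$$

*Proof.* Let $P'$ be an independent copy of $P$, and set $Z_B=\sum_{i\in B}(P(i)-q(i))(P'(i)-q(i))/q(i)$. The $Z_B$ are independent, so
$$
1+\chi^2(M\|q^{\otimes m})=\mathbb E\Big(\sum_i\frac{P(i)P'(i)}{q(i)}\Big)^m=\mathbb E\Big(1+\sum_BZ_B\Big)^m\le\prod_B\mathbb E\,e^{mZ_B}.
$$
We have $\mathbb EZ_B=\alpha_B$ because $\mathbb EP(i)=p(B)/|B|$ on $B$, and $|Z_B|\le\beta_B$ by Cauchy–Schwarz. Hoeffding's lemma gives the claim. ∎

**The construction.** Let $\eta=8\varepsilon/(1-\varepsilon)$, and let $L\ge1$ be an integer to be chosen later. Define weights $w_0<\dots<w_L$ and integers $s_0\ge\dots\ge s_L$ by
$$
w_0=e^{-\eta L},\qquad s_j=\lceil1/w_j\rceil,\qquad w_{j+1}=w_j+\eta/s_j .
$$
Since $w_{j+1}\le(1+\eta)w_j$, all these weights are at most $1$. Hence
$$
1\le s_jw_j<2\qquad(0\le j\le L). \tag{2}
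$$
A *block* consists of

- for each $0\le j<L$, $s_j$ *pairs* of elements, each pair having weights $w_j$ and $w_{j+1}$;
- $Ls_0$ unpaired elements of weight $w_0$, and $Ls_L$ unpaired elements of weight $w_L$.

By (2), the total weight $W$ of a block satisfies $4L\le W<(8+\eta)L$.

Take $t=L^3$ disjoint blocks. They have at most $4Ls_0t\le8L^4e^{\eta L}$ elements in all, and our choice of $L$ will make this at most $n$. Let $q$ give each of these elements its weight divided by $tW$, and give the rest of $[n]$ probability zero.

Obtain $p$ from $q$ by swapping the two elements of every pair. In each block, the $s_j$ pairs with index $j$ move a total weight of exactly $\eta$. Thus
$$
d_{\rm TV}(p,q)=\frac{\eta L}W>\frac\eta{8+\eta}=\varepsilon .
$$

**The analysis.** Let a bucket be the set of all elements of one block with a given weight $w_j$. Permuting inside buckets fixes $q$. So every outcome of $P$ in Claim 5 lies in $\Pi_n(q)$ and is at distance more than $\varepsilon$ from $q$.

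In a bucket of weight $w_j$, the swaps raise $s_j$ elements by $\eta/s_j$ each (if $j<L$), and lower $s_{j-1}$ elements by $\eta/s_{j-1}$ each (if $j>0$). These changes cancel except in the $2t$ end buckets. Each end bucket has total weight at least $L$, and this total changes by $\eta$. Hence
$$
\sum_B\alpha_B\le\frac{2t}{tW}\cdot\frac{\eta^2}L\le\frac{\eta^2}{2L^2}.
$$
By (2), each of the at most $2tL$ buckets also satisfies
$$
\beta_B\le\frac1{tW}\Big(\frac{\eta^2}{s_jw_j}+\frac{\eta^2}{s_{j-1}w_j}\Big)\le\frac{\eta^2}{2tL},
$$
where the second term is omitted for $j=0$. So $\sum_B\beta_B^2\le\eta^4/(2tL)=\eta^4/(2L^4)$.

If $m\le L^2/(2\eta^2)$, Claim 5 now gives $\chi^2(M\|q^{\otimes m})\le e^{1/4+1/16}-1<4/9$, and so $d_{\rm TV}(M,q^{\otimes m})<1/3$. Any tester therefore needs more than $L^2/(2\eta^2)$ samples.

**The choice of $L$.** Take $L=\lfloor\eta^{-1}\ln(1+\eta n^{1/4}/2)\rfloor$. The inequality $ye^{y/4}\le e^y-1$ at $y=\eta L$ gives $Le^{\eta L/4}\le n^{1/4}/2$, so the blocks fit in $[n]$. Since $8\varepsilon\le\eta\le8\varepsilon/\gamma$, we have $L\ge1$ once $n^{1/4}\ge2e^{8/\gamma}$, and then
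$$
\frac{L^2}{2\eta^2}\ge\frac{\ln^2(1+\varepsilon n^{1/4})}{8\,(8\varepsilon/\gamma)^4}.
$$
For the last sentence of the theorem, note that $1+\varepsilon n^{1/4}\ge(1+n^{1/4})^\varepsilon$ always, and that $1+\varepsilon n^{1/4}\ge n^\gamma$ when $\varepsilon\ge n^{-1/4+\gamma}$. ∎

This completes the proof of Theorem 1, which does not depend on the next two remarks.

**Remark 2** (Mixing with the uniform distribution). In [CW21], small $\varepsilon$ is handled by mixing a constant-distance instance, with weight $9\varepsilon$, into the uniform distribution. In their range of $\varepsilon$, the first bucket then has mass $O(\varepsilon)$, and every perturbation changes that mass by $\Theta(\varepsilon/\log n)$. Counting the samples in that bucket detects the change with $O(\log^2n/\varepsilon)$ samples. So that instance does not give the stated bound $\Omega(\log^2n/\varepsilon^2)$. Theorem 4 shows that the bound is nevertheless true.

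**Remark 3** (Theorem 4 is tight throughout its range). For $\varepsilon\le n^{-1/4}$, the bound matches the $O(\sqrt n/\varepsilon^2)$ samples of the general identity tester [VV17].

For $\varepsilon>n^{-1/4}$, put $\tau=\varepsilon^4$, $a=\min(p,\tau)+u$, $b=\min(q,\tau)+u$, and $g=\ln(nb)\in[0,\ln(1+n\tau)]$. The vectors $(q-\tau)_+$ and $(p-\tau)_+$ have equal sums, and the first is supported where $g$ is largest. Also, $a$ is a relabeling of $b$, with sum at most $2$. As in (1),
$$
\mathbb E_qg-\mathbb E_pg\ge\sum_i(b(i)-a(i))g(i)=\sum_ia(i)\ln\frac{a(i)}{b(i)}\ge\frac{\|a-b\|_1^2}4 .
$$
Suppose $d_{\rm TV}(p,q)>\varepsilon$. If $\|a-b\|_1>\varepsilon$, averaging $g$ detects this with $O(\log^2(1+n\varepsilon^4)/\varepsilon^4)$ samples. Otherwise, the elements with $q(i)\le\tau$ contribute at most $\varepsilon/2$ to $d_{\rm TV}(p,q)=\sum_i(q(i)-p(i))_+$. Merging them into one element leaves distance more than $\varepsilon/2$ on at most $1+1/\tau$ elements, which the general tester detects with $O(1/\varepsilon^4)$ samples. Running both tests, each with error probability $1/6$, takes $O(\log^2(1+\varepsilon n^{1/4})/\varepsilon^4)$ samples.

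## 4 Tolerant testing

The task is now to distinguish $d_{\rm TV}(p,q)\le\varepsilon$ from $d_{\rm TV}(p,q)>\varepsilon+\delta$.

### 4.1 Upper bound

As in [CW21], the upper bound makes no use of the promise. Valiant and Valiant [VV11] showed that $O(n/(\delta^2\log n))$ samples suffice for arbitrary $p$ and $q$ when $\delta=\Omega(1/\sqrt{\log n})$.

### 4.2 Lower bound

For $x\in\{0,1\}^d$, let $|x|$ be its number of ones. We need one binomial identity.

**Claim 6.** *Let $x,y$ be independent and uniform in $\{0,1\}^d$, and let $S=|x|-|y|$. For $\sigma\in\{0,1\}$, put $\Delta_\sigma=\frac1d\,\mathbb E\big[\,|S|\ \big|\ S\equiv\sigma \pmod 2\big]$. Then $\Delta_1-\Delta_0>1/(2d^2)$.*

*Proof.* The variable $S+d$ is binomial with parameters $2d$ and $1/2$, so
$$
\Delta_1-\Delta_0=\frac4{d\,4^d}\sum_{k\ge1}(-1)^{k-1}k\binom{2d}{d+k}.
$$
Substitute $\binom{2d}{d+k}=c_{k-1}+2c_k+c_{k+1}$, where $c_k=\binom{2d-2}{d-1+k}$. The sum telescopes to $c_0$. This is the largest of $2d-1$ binomial coefficients adding up to $4^{d-1}$, so $\Delta_1-\Delta_0\ge1/(d(2d-1))$. ∎

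**Theorem 7.** *Let $d\ge3$ be an integer with $4^d\le n$. There are a distribution $q$ on $[n]$ and $\varepsilon\in(0,1)$ such that, for every $0<\delta\le1/(2d^2)$, distinguishing $d_{\rm TV}(p,q)\le\varepsilon$ from $d_{\rm TV}(p,q)>\varepsilon+\delta$, given that $p\in\Pi_n(q)$, requires more than $\lfloor n/4^d\rfloor^{1-1/d}$ samples.*

*Proof.* Let $D$ be the set of pairs $(x,y)\in\{0,1\}^d\times\{0,1\}^d$ with $|x|\equiv|y|\pmod2$. For $z\in\{0,1\}^d$, define on $D$
$$
r(x,y)=\frac{2|x|}{d|D|},\qquad r_z(x,y)=\frac{2|y\oplus z|}{d|D|}.
$$
Let $\sigma$ be the parity of $|z|$. If $(x,y)$ is uniform in $D$, then $(x,y\oplus z)$ is uniform among the pairs whose total number of ones has parity $\sigma$. In particular, each of its two strings is uniform. So $r$ is a distribution, $r_z$ is a relabeling of it, and $d_{\rm TV}(r_z,r)=\Delta_\sigma$.

Place $t=\lfloor n/4^d\rfloor$ disjoint copies of $D$ in $[n]$, and let $q$ equal $r/t$ on each. For $\sigma\in\{0,1\}$, let $P_\sigma$ equal $r_z/t$ on each copy, where $z$ is a uniform string of parity $\sigma$, drawn independently for each copy. Then $P_\sigma\in\Pi_n(q)$ and $d_{\rm TV}(P_\sigma,q)=\Delta_\sigma$. Set $\varepsilon=\Delta_0$. By Claim 6, a tester must accept $P_0$ and reject $P_1$.

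For $k<d$ and $\omega_1,\dots,\omega_k\in D$, the product $\prod_ir_z(\omega_i)$ is a polynomial of degree less than $d$ in the bits of $z$. Its expectation does not depend on $\sigma$, because any $d-1$ bits of $z$ are uniform under either parity.

In both experiments, the copies in which the samples land are uniform, independent of each other, and independent of the strings $z$. Given this sequence of copies, the samples have the same law in both experiments unless some copy receives at least $d$ of them. For $m\le t^{1-1/d}$ samples, that event has probability at most $\binom md t^{1-d}\le1/d!<1/3$. ∎

**Corollary 8.** *A tolerant tester with gap $\delta$ that works for all $q$ and $\varepsilon$ needs $\Omega(\delta^2n^{1-O(1/\log(1/\delta))})$ samples. For some $\delta=\Theta(1/\log n)$, it needs $n/2^{O(\sqrt{\log n})}$ samples.*

*Proof.* The first bound is the one stated in [CW21]. With a suitable constant in the exponent, it is trivial unless $n^{-1/2}\le\delta\le2^{-7}$. In that range take $d=\lfloor\log_2(1/\delta)\rfloor\ge7$, so that $4^d\le\delta^{-2}\le n$ and $\delta\le2^{-d}\le1/(2d^2)$. Theorem 7 then gives $\frac12\delta^2n^{1-1/d}$. For the second bound, take $d=\lceil\sqrt{\log_2n}\,\rceil$ and $\delta=1/(2d^2)$. ∎
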